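# Transformers Are Triply Exponentially Succinct

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bergsträßer, Cotterell and Lin proved that unique-hard-attention transformers are doubly exponentially more succinct than finite automata and exponentially more succinct than fixed-precision recurrent networks. We raise the gap to triply exponential for deterministic automata and to doubly exponential for recurrent networks, even those with exact real arithmetic. Both gaps are optimal. Four attention layers achieve them, and three do not. We also determine, for every depth, the number of exponentials needed to translate into five standard formalisms, and the complexity of non-emptiness.

## 1. Introduction

Write $\exp_0(x)=x$ and $\exp_{k+1}(x)=2^{\exp_k(x)}$. Logarithms are binary.

### Previous results

Masked unique-hard-attention transformers (UHATs) recognize exactly the star-free languages [YCA]. The best succinctness results we know of for this model are those of Bergsträßer, Cotterell and Lin [BCL]:

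- UHATs are exponentially more succinct than linear temporal logic (LTL) and fixed-precision recurrent neural networks (RNNs), and doubly exponentially more succinct than finite automata.
- Every UHAT has an equivalent LTL formula of exponential size, and hence a nondeterministic automaton (NFA) of doubly exponential size.
- Non-emptiness is EXPSPACE-complete.

Their lower bounds use a growing number of layers. They rest on the length of a shortest accepted word, which is at most doubly exponential. That method therefore cannot give more for deterministic automata (DFAs).

Later work treats other attention models. Yang et al. [YBZCL] give tight exponential length bounds for fixed-precision softmax transformers. Kozachinskiy, Opazo and Urrutia [KOU] show that real-valued RNNs need size $N^{\Omega(1)}$ to index into $N$ bits, a task that is easy for softmax attention with positional encodings.

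### New results

We use the model of [BCL], with heads grouped into multi-head layers. *Depth* is the number of these layers. A head is *causal* if it sees only earlier positions, and a UHAT is causal if all its heads are.

**Theorem 1.** For all large $n$ there is a fixed-precision UHAT $T_n$ of depth 4 and size $\mathrm{poly}(n)$, with just one non-causal head, whose language $M_n$ has the following properties.

- (a) Every DFA for $M_n$ has at least $2^{2^{2^n}}$ states.
- (b) Every finite-precision RNN for $M_n$ has at least $2^{2^n}$ bits of state. Every real RNN for $M_n$ has size at least $2^{2^{n-3}}$.
- (c) Every pure-past or pure-future LTL formula for $M_n$ has size at least $2^{2^n}$.
- (d) Every causal UHAT for $M_n$, of any depth, has size $2^{\Omega(n)}$.

Conversely, every UHAT of size $s$ has an equivalent DFA of size $\exp_3(\mathrm{poly}(s))$. It also has an equivalent RNN, pure-past formula and pure-future formula, each of size $\exp_2(\mathrm{poly}(s))$.

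Parts (a)–(c) each add one exponential to the bound given by [BCL]. Part (b) also removes the precision assumption on the RNN.

Say that a translation from a class of UHATs has *height* $k$ if size $\exp_k(\mathrm{poly}(s))$ always suffices and, when $k\ge1$, some UHATs of size $\mathrm{poly}(n)$ in the class require size $\exp_k(\Omega(n))$.

**Theorem 2.** The heights and the complexity of non-emptiness are as follows. The alphabet is part of the UHAT.

| Target | Depth 1 | Depth 2 | Depth 3 | Depth ≥ 4 or unbounded |
|---|---|---|---|---|
| DFA | 1 | 2 | 2 | **3** |
| RNN | 0 | 1 | 1 | **2** |
| Regular expression | 1 | 2 | **3** | **3** |
| NFA | 1 | 1 | 2 | 2 |
| LTL | 0 | 0 | 1 | 1 |
| Non-emptiness is complete for | NP | PSPACE | EXPSPACE | EXPSPACE |

All lower bounds hold at fixed precision. Those for depths 1–3 hold for causal UHATs.

The last three entries of the last column were proved in [BCL] for unbounded depth. Theorem 2 shows that three layers are necessary and sufficient for them.

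The alphabet of $T_n$ has $2n+5$ letters. A binary alphabet costs very little depth.

**Theorem 3.** Bounds (a)–(d) also hold for fixed-precision UHATs over $\{0,1\}$ of size $\mathrm{poly}(n)$ and depth $\log^* n+O(1)$. Every UHAT over $\{0,1\}$ satisfying (a), whatever its size, has depth at least $\log^* n-O(1)$.

## 2. Definitions and tools

### Transformers

A UHAT embeds each letter of $w=w_1\cdots w_N\in\Sigma^+$ as a rational vector and applies $L$ layers. A layer consists of several heads and a ReLU network.

A head has affine maps $A,B$, a mask ($j<i$, $j>i$, or none), and a tie-breaking rule (leftmost or rightmost). On a sequence $z_1\cdots z_N$, it returns at position $i$ the vector $z_j$ that maximizes $\langle Az_i,Bz_j\rangle$ among unmasked $j$. It returns $0$ if no position is unmasked. The network maps $z_i$ and the returned vectors to the new vector at $i$.

We write $z^\ell$ for the sequence after $\ell$ layers, called *level $\ell$*, and identify $z^0$ with $w$. The word is accepted if a fixed linear form is positive on $z^L_N$. The size $s$ is the bit length of the description, so $|\Sigma|,L\le s$.

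One such layer is simulated by polynomially many of the single-head attention layers and ReLU layers of [BCL]: run the heads in turn, appending their results, and then evaluate the network. Conversely, each of their layers is a layer here. The two size measures are thus polynomially related, and we may use the following.

**Fact 4** [BCL, §3]. Every number arising in a UHAT of size $s$ has $\mathrm{poly}(s)$ bits. Every such UHAT has an equivalent LTL formula of size $2^{\mathrm{poly}(s)}$.

### Temporal logic

LTL has letter tests, Boolean connectives, strict since $\mathsf S$, and its mirror image, strict until $\mathsf U$. Here $\varphi\,\mathsf S\,\psi$ holds at $i$ if $\psi$ holds at some $j<i$ and $\varphi$ holds strictly between $j$ and $i$. Put
$$\mathsf P\psi=\top\,\mathsf S\,\psi,\qquad \mathsf F\psi=\top\,\mathsf U\,\psi,\qquad \mathsf E\psi=\mathsf P\psi\vee\psi\vee\mathsf F\psi .$$
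Pure-past formulas omit $\mathsf U$, and pure-future formulas omit $\mathsf S$. Pure-future formulas are evaluated at the first position, and all others at the last.

Size is the number of *distinct* subformulas. Our lower bounds therefore also hold for formula length, while our upper bounds use sharing.

A formula of size $r$ has an NFA with at most $2^r+1$ states, which records the truth values of the subformulas at the current position. For a pure-past formula this automaton is deterministic.

### Recurrent networks

An RNN reads its input once, from left to right, with one state update per letter.

- A *finite-precision RNN* has a state of finitely many bits and arbitrary update and acceptance functions. Our lower bounds count only the state bits.
- A *real RNN of size $r$* has at most $r$ real state coordinates and at most $r$ real weights. Its update and acceptance functions are programs using at most $r$ operations among $+,-,\times,/$, $x\mapsto e^x$, and comparison jumps. Letters are supplied as integers. This includes stacked LSTMs and GRUs with exact arithmetic.

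Our upper bounds produce Boolean update and acceptance circuits. These are ReLU RNNs of both kinds, and we bound their whole description.

**Fact 5** [AB, Theorem 8.14]. A class of Boolean-valued functions with $d$ real parameters, computed from the parameters and the input by a program using at most $t$ of these operations, has VC dimension $O(d^2t^2)$.

### Lookups

All transformers we construct pass Boolean vectors between layers, with one coordinate constantly 1. Their networks evaluate Boolean circuits, using $\neg a=1-a$ and $a\wedge b=\mathrm{ReLU}(a+b-1)$.

Following [BCL], a head can perform a *lookup*. Given a coordinate $p$ and a possibly empty list $x$ of coordinates, it finds the rightmost unmasked $j$ with $p(j)=1$ and $x(j)=x(i)$. It uses the score
$$-(1-p(j))-\sum_k\bigl[x_k(i)(1-x_k(j))+(1-x_k(i))x_k(j)\bigr].$$
This is an inner product of affine functions of the two vectors. It is zero on matches and negative elsewhere. The network checks whether the returned vector is a match and discards it if not. The constant coordinate detects an empty mask.

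All weights lie in $\{-1,0,1\}$. A score is a sum of terms in $\{0,-1\}$, and only whether it vanishes matters. The constructions therefore work with constant-precision saturating arithmetic, in any summation order.

### Addresses

Let $R_n=\{0_k,1_k:1\le k\le n\}$. Consider an $n$-bit register, initially zero. The letter $b_k$ sets bit $k$ to $b$, and letters outside $R_n$ leave the register unchanged. The *address* $x(i)$ is the register content just before position $i$.

One causal layer computes all addresses: its $k$-th head looks up the most recent letter in $\{0_k,1_k\}$.

## 3. The four-layer lower bound

A language $\mathcal L$ *shatters* words $v_1,\dots,v_K$ if for every $S\subseteq\{1,\dots,K\}$ there is a word $u_S$ with
$$u_Sv_k\in\mathcal L\iff k\in S .$$

**Lemma 6.** Suppose $\mathcal L$ shatters $K\ge2$ words of length $q$. Then a DFA for $\mathcal L$ needs $2^K$ states, a finite-precision RNN needs $K$ bits, and a pure-past formula needs size $K$. A real RNN for $\mathcal L$ of size $r$ satisfies $K=O(q^2r^4)$.

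*Proof.* Distinct words $u_S$ must lead to distinct states, which gives the first two claims. The third follows from $2^r+1\ge2^K$.

For a real RNN, treat the weights and the starting state as at most $2r$ parameters. Consider the function that runs the RNN from that state on a word of length $q$ and reports acceptance, rejecting if a division by zero is attempted. It takes $O(qr)$ operations. The states reached on the words $u_S$ show that this class has VC dimension at least $K$. Apply Fact 5. ∎

Treating the hidden state as a parameter in a VC bound is the method of [KOU]. Encoding a set of strings followed by a query is a classical device [CKS, KV]. Here we make the query exponentially long, and let every position of the set consult it by address.

### The language

The alphabet is $R_n\cup\{\star,+,-,\#,\square\}$. A word describes both a DNF formula and a truth assignment, over variables $X_a$ with $a\in\{0,1\}^n$.

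- $X_a$ is true if some position with letter $\star$, anywhere in the word, has address $a$.
- A letter $+$ at address $a$ is the literal $X_a$. A letter $-$ there is $\neg X_a$.
- Each $\#$ closes a term, namely the conjunction of the literals since the previous $\#$ or the start.
- The letter $\square$ has no effect.

Let $M_n$ be the set of words in which some term is true.

### The transformer

The four layers of $T_n$ are as follows.

1. Compute the addresses.
2. With one unmasked head, look for a $\star$ with the current address. Mark the position *bad* if it carries a false literal.
3. Look up the most recent earlier position that is bad or carries $\#$. Mark the current position *good* if it carries $\#$ and the lookup finds either a $\#$ or nothing.
4. Look for an earlier good position. Accept if one exists or the current position is good.

A position is good exactly when it closes a true term, so $T_n$ recognizes $M_n$. It has $O(n)$ heads, passes $O(n)$-bit vectors between layers, and has size $\mathrm{poly}(n)$.

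### Proof of Theorem 1(a)–(c)

Put $m=2^n$. Let $g_1=0,g_2,\dots,g_m,g_{m+1}=0$ be a cyclic Gray code on $\{0,1\}^n$. Let $r_k\in R_n$ be the letter that changes $g_k$ into $g_{k+1}$. For letters $a_1,\dots,a_m\notin R_n$, define
$$\mathrm{tour}(a_1,\dots,a_m)=a_1r_1a_2r_2\cdots a_mr_m .$$
Started from register zero, a tour places $a_k$ at address $g_k$ and returns the register to zero.

For $\alpha\in\{0,1\}^m$, define two words.

- $v_\alpha$ is the tour with $a_k=\star$ if $\alpha_k=1$, and $a_k=\square$ otherwise.
- $d_\alpha$ is the tour with $a_k=+$ if $\alpha_k=1$, and $a_k=-$ otherwise, followed by $\#$.

Thus $v_\alpha$ specifies the assignment $\alpha$ and contains no literals. The word $d_\alpha$ is a term satisfied only by $\alpha$. For $S\subseteq\{0,1\}^m$, let $u_S$ be the concatenation of the $d_\beta$ with $\beta\in S$. Then
$$u_Sv_\alpha\in M_n\iff\alpha\in S\iff v_\alpha u_S\in M_n. \tag{1}$$

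Both $M_n$ and its reversal therefore shatter $2^m$ words of length $2m$. Lemma 6 gives (a), the finite-precision part of (b), and the pure-past part of (c). The pure-future part follows by reversal. For a real RNN it gives $r=\Omega(2^{m/4}/\sqrt m)$, which exceeds $2^{m/8}$ for large $n$. ∎

The separation also holds at bounded input lengths.

**Corollary 7.** For large $N$ there is a depth-4 UHAT of size $\mathrm{poly}(\log\log N)$ such that every finite-precision RNN agreeing with it on all words of length at most $N$ has $\Omega(N)$ bits of state.

*Proof.* Take $n=\lceil\log\log N\rceil+1$, so that $2\log N\le m<4\log N$. Use only sets $S$ of size $q=\lfloor N/(2m+1)\rfloor-1$. The words in (1) then have length at most $N$. The number of such sets is $\binom{2^m}{q}\ge(2^m/q)^q\ge N^q=2^{\Omega(N)}$. ∎

## 4. Upper bounds for arbitrary depth

Fix a UHAT of size $s$ and depth $L$. Let $V_0=\Sigma$, and let $V_\ell$ be a finite set containing every level-$\ell$ vector that occurs on some input. By Fact 4, we may take all vectors with entries of a suitable polynomial bit length. Then $|V_\ell|\le2^{\mathrm{poly}(s)}$.

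### Profiles

The *profile* $[z]$ of a sequence $z$ consists of two lists of its distinct elements, one in order of first occurrence and one in order of last occurrence. Over a set of $t$ elements there are at most
$$\pi(t)=(t+1)^{2t}$$
profiles. We use three properties.

- **(P1)** $[zz']$ is determined by $[z]$ and $[z']$. We write it as $[z]\cdot[z']$.
- **(P2)** If a map $f$ is applied elementwise, $[f(z)]$ is determined by $f$ and $[z]$.
- **(P3)** For a given query, the vector that a head selects from $z$ is determined by $[z]$.

For (P1) and (P2), concatenate or map the lists and remove duplicates, keeping first or last copies respectively. For (P3), take the highest-scoring elements and break ties with the appropriate list.

Consequently there are functions $G_\ell$ with
$$z_i^{\ell+1}=G_\ell\bigl([z^\ell_{<i}],\,z_i^\ell,\,[z^\ell_{>i}]\bigr). \tag{2}$$
All these operations take time polynomial in $s$ and the length of their arguments.

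**Lemma 8.** For $1\le k\le L$ there is a nondeterministic letter-to-letter transducer with at most $\prod_{\ell<k}\pi(|V_\ell|)^2$ states that has exactly one successful run on each word. That run outputs $z^k$.

*Proof.* A state is a tuple $(\lambda_\ell,\rho_\ell)_{\ell<k}$, where $\lambda_\ell$ and $\rho_\ell$ are profiles over $V_\ell$. It is initial if all $\lambda_\ell$ are empty, and final if all $\rho_\ell$ are empty.

For a proposed transition on $a$ to $(\lambda'_\ell,\rho'_\ell)_{\ell<k}$, put $y_0=a$ and $y_{\ell+1}=G_\ell(\lambda_\ell,y_\ell,\rho'_\ell)$. Allow the transition, with output $y_k$, if for all $\ell<k$
$$y_\ell\in V_\ell,\qquad \lambda'_\ell=\lambda_\ell\cdot[y_\ell],\qquad \rho_\ell=[y_\ell]\cdot\rho'_\ell .$$

The true prefix and suffix profiles form a successful run. Conversely, consider any successful run. Its values $y_0$ are correct. If its values $y_\ell$ are correct at all positions, the boundary and transition conditions force $\lambda_\ell$ and $\rho_\ell$ to be the true profiles everywhere. By (2), the values $y_{\ell+1}$ are then correct too. ∎

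Take $k=L$ and add one bit recording whether the latest output is accepting. This gives an NFA with $Q=\exp_2(\mathrm{poly}(s))$ states. Standard constructions then give:

- a DFA with $2^Q$ states;
- a regular expression of size $|\Sigma|\,2^{O(Q)}$;
- an RNN of size $\mathrm{poly}(Q,|\Sigma|)$ that stores the set of reachable states.

Searching the NFA on the fly decides non-emptiness in exponential space.

For constant depth and $|V_\ell|=2^{O(n)}$, as in $T_n$, the DFA has $\exp_3(O(n))$ states. So Theorem 1(a) is tight for such transformers up to the constant in the top exponent.

**Proof of Theorem 1(d).** For a causal UHAT, $G_\ell$ ignores its third argument. Dropping the $\rho_\ell$ makes the automaton above deterministic. By (a), $\exp_2(\mathrm{poly}(s))\ge\exp_3(n)$, so $s\ge2^{\Omega(n)}$. ∎

### Eliminating future operators

To match Theorem 1(c), we eliminate future operators from the outside in.

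**Lemma 9.** For every LTL formula of size $r$ there is a pure-past formula of size $2^{O(r)}$ that agrees with it at the last position of every word.

*Proof.* Let $\mathrm{Last}(\gamma,\delta)$ at $i$ be the value of $\delta$ at the greatest $j<i$ satisfying $\gamma$, and false if there is none. Then
$$\mathrm{Last}(\gamma,\delta)=(\neg\gamma)\,\mathsf S\,(\gamma\wedge\delta),\qquad \varphi\,\mathsf S\,\psi=\mathrm{Last}(\psi\vee\neg\varphi,\psi).$$
We may therefore work with Last and its mirror image Next. It suffices to remove one Next while multiplying the size by a constant.

List the subformulas so that each comes after its arguments. Let $U=\mathrm{Next}(e,c)$ be the last Next in the list. Call the positions satisfying $e$ *events*.

For a position $i$ and a bit $b$, define a provisional version of $U$ on positions $j\le i$:
$$U^{i,b}(j)=\begin{cases}c(k)&\text{if }k\text{ is the first event in }(j,i],\\ b&\text{if }(j,i]\text{ contains no event.}\end{cases}$$
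For a subformula $\chi$, let $\chi_b(i)$ be its value at $i$ when $U$ is replaced by $U^{i,b}$. Subformulas listed before $U$ keep their true values. This is well defined because all operators listed after $U$ are Boolean or Last.

Since $U^{N,0}=U$, the value $\chi_0(N)$ is the true value of $\chi$ at the last position. We now express $\chi_0$ and $\chi_1$ with a constant number of new Boolean and Last operators for each $\chi$.

For $\chi$ listed before $U$, take $\chi_b=\chi$. Take $U_b=b$. Boolean connectives commute with the subscript.

It remains to treat $\chi=\mathrm{Last}(\gamma,\delta)$. For $j<i$, the restriction of $U^{i,b}$ to $[1,j]$ is $U^{j,b'}$, where $b'=U^{i,b}(j)$. So the evaluation of $\chi_b(i)$ uses the values $\gamma_{b'}(j)$ and $\delta_{b'}(j)$ at position $j$.

Let $I(k)$ be the interval of positions $j<k$ with no event strictly between $j$ and $k$. The positions before $i$ are partitioned into the intervals $I(k)$ for events $k<i$, followed by $I(i)$. If $k\le i$ is an event, then $b'=c(k)$ throughout $I(k)$. If $i$ is not an event, then $b'=b$ throughout $I(i)$.

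Define
$$D_b=\mathrm{Last}(e\vee\gamma_b,\gamma_b),\qquad Y_b=\mathrm{Last}(\gamma_b,\delta_b).$$
At $k$, the formula $D_b$ says that $\gamma_b$ holds somewhere in $I(k)$. In that case $Y_b$ is the value of $\delta_b$ at the last such position. Writing $(p\,?\,q:q')$ for if-then-else, put
$$D_*=(c\,?\,D_1:D_0),\qquad Y_*=(c\,?\,Y_1:Y_0),\qquad Z=\mathrm{Last}(e\wedge D_*,Y_*).$$
Searching first $I(i)$ and then the earlier intervals gives
$$\chi_b=\bigl(e\ ?\ (D_*\,?\,Y_*:Z)\ :\ (D_b\,?\,Y_b:Z)\bigr).$$
This uses a constant number of new operators, as required. ∎

Fact 4 and Lemma 9 give a pure-past formula of size $\exp_2(\mathrm{poly}(s))$. For a pure-future formula, replace the formula $\varphi$ of Fact 4 by $\mathsf E(\neg\mathsf F\top\wedge\varphi)$, which has the same value at every position. Then apply the mirror image of Lemma 9.

This completes the proof of Theorem 1. Together with Fact 4, it also gives all upper bounds in the last column of Theorem 2.

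## 5. Upper bounds for small depth

An algorithm that stores $B$ bits, and updates and tests them in time $\mathrm{poly}(B,s)$, gives a DFA with $2^B$ states and an RNN of size $\mathrm{poly}(B,s)$. We use this at depths 1 and 3.

### Depth 1

By (2), acceptance of $ua$ depends only on $[u]$ and the letter $a$. These take $\mathrm{poly}(s)$ bits to store. This gives a polynomial-size RNN and an exponential-size DFA.

The *skeleton* $b_1\cdots b_k$ of $u$ is the subsequence formed by the first and last occurrences of its letters. It has length at most $2|\Sigma|$ and the same profile as $u$. A non-empty language therefore contains a word of length at most $2|\Sigma|+1$, so non-emptiness is in NP.

The words with a given skeleton are described by
$$b_1\Gamma_1^*b_2\cdots\Gamma_{k-1}^*b_k,\qquad \Gamma_i=\{b_1,\dots,b_i\}\cap\{b_{i+1},\dots,b_k\}.$$
Appending a last letter and taking the union over accepted combinations gives a regular expression of exponential size.

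### Depth 2: automata

Use Lemma 8 with $k=1$. Since $|V_0|\le s$, the transducer has $2^{\mathrm{poly}(s)}$ states.

The second layer needs to be evaluated only at the last position. Guess its level-1 vector $y$ at the start. Store the current level-1 vector and, for each second-layer head, the best earlier vector for query $y$. At the end, check that the current vector is $y$, evaluate the second layer and test acceptance.

This NFA has states of $\mathrm{poly}(s)$ bits and polynomial-time transitions. Hence non-emptiness is in PSPACE. We also get an exponential-size RNN, and a DFA and regular expression of doubly exponential size.

### Depth at most 2: LTL

The profiles of the input before and after a position are determined by the formulas
$$\mathsf Pa,\qquad \mathsf P(a\wedge\neg\mathsf Pb),\qquad (\neg b)\,\mathsf S\,a\qquad(a,b\in\Sigma)$$
and their mirror images. By (2), a polynomial-size circuit computes the bits of $z_i^1$ from these formulas and the current letter. As subformulas may be shared, this yields polynomial-size formulas for those bits.

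For each such bit $\psi$, the formula $\mathsf E(\neg\mathsf F\top\wedge\psi)$ makes the corresponding bit of $z_N^1$ available everywhere. For each second-layer head, a circuit can thus compute at position $j$ the score $\sigma$ of $j$ for query $z_N^1$.

Scores have numerators and denominators of absolute value below $2^p$, for some $p=\mathrm{poly}(s)$. So $\sigma\mapsto\lfloor2^{2p}\sigma\rfloor+2^{3p}$ encodes them as non-negative integers and strictly preserves their order.

Let $\theta$ describe the positions unmasked from $N$. It is one of $\top$, $\mathsf F\top$ and $\bot$. For each bit $\beta$ of the encoded score, from the most significant down, replace $\theta$ by
$$\theta\wedge\bigl(\beta\vee\neg\mathsf E(\theta\wedge\beta)\bigr).$$
Now $\theta$ holds exactly at the maximizing positions. The selected position is defined by $\theta'=\theta\wedge\neg\mathsf P\theta$ or $\theta'=\theta\wedge\neg\mathsf F\theta$, according to the tie-breaking rule.

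The bits of the selected vector are $\mathsf E(\theta'\wedge\psi)$, and $\neg\mathsf E\theta'$ detects an empty mask. A final circuit tests acceptance. The total size is polynomial.

### Depth 3

The next lemma shows that Theorem 1(a) and (b) need four layers.

**Lemma 10.** A depth-3 UHAT can be simulated deterministically from left to right with $2^{\mathrm{poly}(s)}$ bits of memory and $2^{\mathrm{poly}(s)}$ time per letter.

*Proof.* For a sequence $Y$ of level-1 vectors, let $\tau(Y)$ be the following annotated sequence. Its $i$-th entry consists of $Y_i$ and the vectors that the second-layer heads select at $i$ when run on $Y$, with a special symbol for an empty mask. There are $2^{\mathrm{poly}(s)}$ possible entries. Each entry determines the second layer's output at its position.

Appending a vector $y$ gives
$$\tau(Yy)=f_y(\tau(Y))\;\tau_{\rm new}. \tag{3}$$
Here $f_y$ acts entrywise: for each non-causal head, it compares the old winner with $y$ using the score and the tie-breaking rule. The new entry $\tau_{\rm new}$ is determined by $y$ and $[Y]$, by (P3). Also, $[Y]$ is determined by $[\tau(Y)]$, by (P2). Hence $[\tau(Y)]$ and $y$ determine $[f_y(\tau(Y))]$, $\tau_{\rm new}$ and $[\tau(Yy)]$.

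For a word $u$ and a profile $\rho$ over $\Sigma$, let $Y^{u,\rho}$ be the level-1 sequence on the prefix $u$ of a word $uv$ with $[v]=\rho$. By (2), it does not depend on the choice of $v$. After reading $u$, store $[u]$ and the table
$$\rho\longmapsto[\tau(Y^{u,\rho})].$$
The table has $2^{\mathrm{poly}(s)}$ entries, each of $2^{\mathrm{poly}(s)}$ bits.

On reading a letter $a$, we have
$$Y^{ua,\rho}=Y^{u,[a]\cdot\rho}\,y,\qquad y=G_0([u],a,\rho).$$
So (3) computes each new table entry from an old one.

To decide whether $ua$ is accepted, perform this update with $\rho$ empty. Then $Y^{ua,\rho}$ is the true level-1 sequence of $ua$. By (P2), $[f_y(\tau(Y^{u,[a]}))]$ determines the profile of the level-2 vectors before the last position. The entry $\tau_{\rm new}$ determines the last level-2 vector. Equation (2) now gives the last level-3 vector, and we store whether it is accepting. ∎

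All other upper bounds at depth 3 were proved in Section 4.

## 6. Lower bounds for small depth

All transformers in this section are causal. Lower bounds for one depth also hold for every larger depth.

### Depth 1

Over $R_{2n}\cup\{\square\}$, accept if the address of the last position has two equal halves. One layer suffices. For $\alpha\in\{0,1\}^n$, let $u_\alpha$ set the first half to $\alpha$. Let $v_\alpha$ set the second half to $\alpha$ and end with $\square$.

Then $u_\alpha v_\beta$ is accepted exactly when $\alpha=\beta$. In an NFA, accepting runs on the words $u_\alpha v_\alpha$ must therefore be in distinct states after $u_\alpha$. So NFAs, and hence DFAs and regular expressions, have size $\Omega(2^n)$.

Replacing the equality test by an arbitrary circuit reduces circuit satisfiability to non-emptiness. This proves NP-hardness.

### Depth 2: DFAs and RNNs

Over $R_n\cup\{\star,\square\}$, accept if some earlier $\star$ has the same address as the last position. This takes two layers.

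Let $\mathrm{set}(\alpha)$ be an $n$-letter word that sets the register to $\alpha$. The prefixes $\prod_{\alpha\in S}(\mathrm{set}(\alpha)\,\star)$ show that the language shatters the $2^n$ words $\mathrm{set}(\alpha)\,\square$. By Lemma 6, DFAs need $\exp_2(n)$ states and RNNs of either kind need size $2^{\Omega(n)}$.

### Guarded systems

The remaining bounds come from one construction. A *guarded system* has a register $x\in\{0,1\}^n$ and a memory $\mu:\{0,1\}^m\to\{0,1\}$, with $m\le n$. Both are initially zero. The *current cell* is $\mu(x_1\cdots x_m)$.

Letters in $R_n$ update the register. Letters $W_0$ and $W_1$ write to the current cell. A circuit decides whether a letter is *legal*, given the letter, the register and the value of the current cell. A non-empty word is accepted if all its letters are legal and a second circuit accepts the final register.

**Lemma 11.** A guarded system can be translated in polynomial time into a causal UHAT of depth 3. For a system without memory, depth 2 suffices.

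*Proof.* The first layer computes the register before each position, and also its value after the letter there. The second finds the latest earlier write to the current cell, with default value zero, and evaluates the legality circuit. The third looks for an earlier illegal position, checks the current position and tests the final register. Without memory, the first layer can already evaluate legality. ∎

### Non-emptiness

Given a deterministic Turing machine with binary tape alphabet and a unary number $m$, consider whether it accepts from an all-zero circular tape of $2^m$ cells. This problem is EXPSPACE-complete, since an input can be written by the finite control. With $m$ cells it is PSPACE-complete.

For the first problem, the memory holds the tape. The register holds:

- a field $c$ consisting of the head position followed by the control state, with the initial state coded as zero;
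- scratch fields $c'$ and $b'$;
- two phase bits, cycling through $00,01,11,10$, so that one letter advances the phase.

The legal letters are exactly those in the following table.

| Phase | Freely allowed | Condition for advancing |
|---|---|---|
| 00 | Set bits of $c',b'$ | $c'$ and $b'$ are the next value of $c$ and the symbol written, given $c$ and the current cell |
| 01 | Write to the current cell | The current cell equals $b'$ |
| 11 | Set bits of $c$ | $c=c'$ |
| 10 | Nothing | None |

Accept in phase $00$ if the control state is accepting. Every complete cycle performs exactly one machine step, and every step can be performed. By Lemma 11, non-emptiness is EXPSPACE-hard at depth 3.

For $m$ tape cells, store the whole configuration in $c$, omit $b'$ and let phase $01$ do nothing. This system has no memory, so non-emptiness is PSPACE-hard at depth 2.

### NFAs and LTL at depth 3

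Take the guarded system with $m=n$ in which a letter is legal exactly when it changes the configuration $(x,\mu)$, and every final register is accepted. Call its language $\Lambda_n$. Let $H_n$ be the language of the same system without memory. By Lemma 11, they have UHATs of size $\mathrm{poly}(n)$ and depths 3 and 2 respectively.

In either case, let $\Gamma$ be the graph of configurations and legal moves. It is connected, every move can be reversed, and every letter acts as a partial injection.

There is a word $\zeta$ that is legal from the zero configuration and from no other. For $H_n$, take $1_1\cdots1_n0_1\cdots0_n$. For $\Lambda_n$, follow this by $\mathrm{tour}(W_1,\dots,W_1)$.

For each configuration $c$ of the system for $\Lambda_n$, choose legal words $u_c$ from zero to $c$ and $v_c$ from $c$ to zero. By injectivity, $u_cv_{c'}\zeta\in\Lambda_n$ exactly when $c=c'$. Every NFA for $\Lambda_n$ therefore has at least $2^{n+2^n}$ states. Consequently every LTL formula for it has size at least $2^n$.

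### Regular expressions at depths 2 and 3

We use the star-height method of Gruber and Holzer [GH08], who applied it to hypercubes in [GH09]. The *star height* $h(\mathcal L)$ is the least nesting depth of stars in an ordinary regular expression for $\mathcal L$.

The *cycle rank* $\mathrm{cr}$ of a digraph is 0 if the digraph is acyclic. For a strongly connected digraph with an edge, it is one plus the least cycle rank obtainable by deleting a vertex. Otherwise it is the maximum over the strongly connected components.

**Fact 12.**

1. $h(\mathcal L)$ is the least cycle rank of an NFA with ε-moves for $\mathcal L$ [E].
2. Suppose $\mathcal L$ is accepted by a trim partial DFA with one final state, in which every letter acts injectively. Then $h(\mathcal L)$ is the cycle rank of that automaton [M].
3. If $\mathcal L$ has a regular expression with $r$ letter occurrences, then $h(\mathcal L)\le3\log(r+1)+1$ [GH08].

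Let $\mathcal L$ be $H_n$ or $\Lambda_n$. The language $\mathcal L_0=\{w:w\zeta\in\mathcal L\}$ consists of the walks in $\Gamma$ from zero to zero. An automaton for $\mathcal L$ becomes one for $\mathcal L_0$ by changing only its final states. Parts 1 and 2 therefore give
$$h(\mathcal L)\ge h(\mathcal L_0)=\mathrm{cr}(\Gamma).$$

We bound the cycle rank by the standard path-averaging argument for Cayley graphs (compare [BS]).

**Lemma 13.** A connected undirected Cayley graph $\Gamma$ with $v\ge2$ vertices and diameter $\Delta$, viewed as a symmetric digraph, has $\mathrm{cr}(\Gamma)\ge v/(2\Delta+2)$.

*Proof.* While some component has more than $v/2$ vertices, delete from it a vertex that lowers its cycle rank. These components are nested, so the process ends with a set $X$ of at most $\mathrm{cr}(\Gamma)$ deleted vertices.

For each group element $g$, fix a path of length at most $\Delta$ from the identity to $g$. Choose $y$ and $g$ independently and uniformly, and translate this path to run from $y$ to $yg$.

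The endpoints are independent and uniform, so they lie in a common component of $\Gamma-X$ with probability at most $1/2$. The path therefore meets $X$ with probability at least $1/2$. For fixed $g$, each vertex of the path is uniform. Hence $1/2\le(\Delta+1)|X|/v$. ∎

For $H_n$, the graph is the $n$-cube, so $\mathrm{cr}(\Gamma)\ge2^n/(2n+2)$.

For $\Lambda_n$, it is a Cayley graph of the lamplighter group with product
$$(x,\mu)(x',\mu')=\bigl(x\oplus x',\ \mu\oplus\mu'(\,\cdot\oplus x)\bigr).$$
The generators flip one register bit or the current cell. Any configuration can be reached by touring all addresses, flipping cells as needed, and then setting the register. So $\Delta+1\le2\cdot2^n+n\le3\cdot2^n$. Since $v=2^{n+2^n}$, we get $\mathrm{cr}(\Gamma)\ge2^{2^n}/6$.

By Fact 12(3), regular expressions need size $2^{\Omega(2^n/n)}$ for $H_n$ and size $2^{\Omega(2^{2^n})}$ for $\Lambda_n$. This completes the proof of Theorem 2. ∎

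## 7. Binary alphabets: proof of Theorem 3

### Construction

The letter $\square$ is *neutral* for $M_n$: inserting or deleting it does not affect membership. We show that one extra layer shrinks the alphabet logarithmically and preserves this property.

Suppose the current alphabet has $\sigma$ letters. Give them distinct codes in $\{0,1\}^k$, where $k=\lceil\log\sigma\rceil$. The new alphabet is $R_k\cup\{!,\square\}$.

Prepend a layer that computes addresses and decodes each position. A letter $!$ whose address is a code decodes to the corresponding old letter. Every other position decodes to $\square$. The layer outputs the old embedding of the decoded letter. Its size is polynomial in $\sigma$ and the embedding dimension, and $\square$ remains neutral.

Encode an old letter with code $\alpha$ as $\mathrm{set}(\alpha)\,!$. An encoded word decodes to the original word with copies of $\square$ inserted. So it is accepted exactly when the original word was.

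If $\sigma\le4y$ and $y\ge16$, the new alphabet has at most $2\log y+8\le4\log y$ letters. Initially $\sigma=2n+5\le4n$. After at most $\log^*n$ steps, at most 64 letters remain.

Finally, encode letter number $r$ as $1^{65-r}0^r1$. Sixty-five layers of lookups to the preceding position give each position its last 66 bits, padded with zeros at the start. Decode a position as letter $r$ if it ends a factor $10^r1$ and $r$ is a letter number. Decode it as $\square$ otherwise. In a concatenation of codewords, such factors end exactly at the ends of codewords, so membership is again preserved.

The resulting UHAT has size $\mathrm{poly}(n)$ and depth $\log^*n+O(1)$. The composed encoding gives all letters the same length, which is at most $66\,(O(\log n))^{\log^*n}=O(n)$.

By (1), the new language and its reversal shatter $2^{2^n}$ words of length $O(n2^n)$. Lemma 6 gives (a)–(c) for large $n$, and (d) follows from (a) as before.

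### Optimality of the depth

Consider any depth-$L$ UHAT over $\{0,1\}$. Let $V_\ell$ be exactly the set of level-$\ell$ values that occur. Define
$$t_0=32,\qquad t_{\ell+1}=t_\ell\,\pi(t_\ell)^2 .$$
By (2), $|V_\ell|\le t_\ell$. The NFA obtained from Lemma 8 has at most $2\prod_{\ell<L}\pi(t_\ell)^2\le t_L$ states. So there is a DFA with at most $2^{t_L}$ states.

For $t\ge32$ we have $t(t+1)^{4t}\le2^{t^2}$. Hence $t_{\ell+1}^3\le2^{t_\ell^3}$, and so $t_L\le\exp_L(2^{15})$. Property (a) then forces $\exp_{L+1}(2^{15})\ge\exp_3(n)$. This gives $L\ge\log^*n-O(1)$. ∎

## 8. Scope and an open question

Our results concern unique hard attention and one-pass RNNs. They make no claim about softmax attention or stacked bidirectional RNNs.

The number of exponentials is optimal in every part of Theorems 1 and 2, except possibly Theorem 1(d). Each Last operator is a causal lookup, so Fact 4 and Lemma 9 turn every UHAT into a causal UHAT of doubly exponential size. We leave open whether singly exponential size suffices.
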